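# Toys can't play by any rules: knowledge balance forces linear dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agents modelled as physical systems in Spekkens' toy theory cannot choose between non-orthogonal preparations [1]. The known proof starts from the linear symplectic formalism of the theory. Here we show that, for finite systems, the knowledge balance principle is enough. We allow arbitrary reversible dynamics on an unstructured set of ontic states, and require only that agents can copy a pointer and ask a complementary question. Such a theory obeys the principle, read as a mere count of the states that remain possible, if and only if its ontic states form an abelian group and its gates are affine isometries of a non-degenerate bilinear form. The restrictions on acting and forgetting therefore hold in all of these theories. We also find that Spekkens' theory cannot be enlarged in any finite dimension. In odd prime dimension it has exactly one maximal rival, which is orthogonal rather than symplectic.

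> *Now, here, you see, it takes all the running you can do, to keep in the same place.*
> Lewis Carroll, *Through the Looking-Glass*

## 1 Introduction and summary of the framework

**Physical agents.** In Spekkens' toy theory [2], observers can know at most half of what there is to know about a system. Hausmann, Nurgalieva and del Rio [1] placed the observers inside the theory and found that they lose a basic ability. If such an agent prepares a system according to what she has seen, any two of the states she prepares are identical or orthogonal. Moreover, each state arises from the same number of observations.

**Principle or formalism?** That result is derived from the fact that toy transformations are affine symplectic maps. In general dimension this structure is postulated [3, 4]. One might therefore hope that a different, non-linear theory could keep the limit on knowledge and still let its agents play. How far the restrictions are due to the principle is a question raised in [1].

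**Earlier work.** The closest result is for toy bits: Pusey [5] showed that the epistemic states allowed by the principle are exactly those of a stabilizer formalism, and described the transformations that preserve them. Our case $d=2$ is close to his result. Fankhauser, Gonda and De les Coves [6] derived the epistemic restriction for embedded observers from linear symplectic dynamics, and recently extended the analysis to other types of observer [7]. We use their picture of an agent as a pointer with a ready state, but argue in the converse direction.

We treat processes as relations between finite sets, following Coecke and Edwards [8]. Copying operations in that setting are known to correspond to abelian groups [9], and their complementary pairs have been classified [10, 11]. Those classifications assume algebraic laws, such as associativity, which we must instead obtain by counting.

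**Contribution and structure.** In Section 2 we characterize the finite reversible theories in which the principle holds. In Sections 3 and 4 we deduce the restrictions on acting and forgetting. In Section 5 we compare these theories and show that our assumptions on agents are needed. Section 6 discusses limitations. The formalism and the proofs of the theorems are in the appendices.

### 1.1 Minimal summary of the framework

**Systems and gates.** Fix an integer $d\ge2$. An elementary system has a set $\Omega$ of $d^2$ ontic states, with no algebraic structure. A **theory** specifies a group $G_n$ of permutations of $\Omega^n$ for each $n$, whose elements we call **gates**. Reordering systems is a gate, and $G_m\times G_n\subseteq G_{m+n}$.

Each system has a **pointer** $q:\Omega\to[d]=\{0,\dots,d-1\}$. Its **cells** are the sets $Z_k=q^{-1}(k)$.

**Two abilities.** Unless stated otherwise, we assume that the following two gates exist.

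- **(C) Copying.** There is $C\in G_2$ with $C(Z_k\times Z_0)=Z_k\times Z_k$ for all $k$.
- **(H) Complementarity.** There is $H\in G_1$ such that $x\mapsto(q(x),q(Hx))$ is a bijection $\Omega\to[d]^2$.

The first lets an agent write a pointer value into a blank memory. Nothing is assumed about the disturbance that this causes. The second says that two questions, each of which can be asked, together identify the ontic state. We write $X_j=H^{-1}(Z_j)$. Every $X_j$ meets every $Z_k$ in one point.

**Experiments.** Finitely many systems start with known pointer values, uniformly distributed over the corresponding cells. A gate is applied. It may be a long circuit, containing all the intermediate measurements and conditional actions of all agents.

Finally, the pointers of a set $M$ of memory systems are read, giving a **record** $r$. For a set $S$ of systems disjoint from $M$, the **state of knowledge** $\psi_r$ is the distribution of the final ontic state of $S$, conditioned on $r$.

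**Knowledge balance.** A theory is **balanced** if, in every experiment and for every record that can occur,

$$|\operatorname{supp}\psi_r|\ \ge\ d^{\,n},\qquad n=|S|.$$

This is a weak reading of the principle. It does not require states of knowledge to be uniform, and it is implied by the analogous lower bound on any Rényi entropy.

## 2 Learning: how a limit on knowledge shapes the dynamics

**Theorem 2.1 (Knowledge balance forces linearity).** *A theory is balanced if and only if $\Omega$ can be given an abelian group structure and a non-degenerate biadditive form $\omega:\Omega\times\Omega\to\mathbb R/\mathbb Z$ such that:*

1. *$Z_0$ is a subgroup on which $\omega$ vanishes, and the cells are its cosets;*
2. *every gate has the form $x\mapsto Tx+a$, where $T$ is an automorphism of $\Omega^n$ preserving $\omega_n(x,y)=\sum_i\omega(x_i,y_i)$.*

The form need not be symmetric or alternating. Spekkens' theory is the case $\Omega=\mathbb Z_d^2$ with $\omega((q,p),(q',p'))=(qp'-pq')/d$.

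**Why counting is enough.** When an agent learns something about a system, balance demands a disturbance at least as large as the gain. We build interactions in which two parties learn about each other, so that the gain on one side is the disturbance on the other. The two inequalities then run in opposite directions and must both be tight. Tightness produces the group laws first and linearity next (Appendices B.1 and B.2). The form comes from a further count (Appendix B.3).

## 3 Acting: no balanced theory offers more choice

**Example: one toy bit.** Let $Z_0=\{1,2\}$ and $Z_1=\{3,4\}$. Suppose that some gate lets Alice prepare $\{1,2\}$ when her memory reads $0$, and $\{1,3\}$ when it reads $1$, without changing her pointer.

Start her memory in $X_0$ and the target in $Z_0$. After the gate, four joint ontic states are possible, two for each value of her pointer. If the theory is balanced, the target must take the values $1,2,1,3$ on them.

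Now read the pointer of the target instead. The outcome $\{3,4\}$ leaves a single possibility, so it reveals the ontic state of Alice's memory. This contradicts balance.

**The general restriction.** In larger systems, overlaps can be spread out and mixed with discarded ancillas, so that this single reading need not expose them. Nevertheless, they are always forbidden.

**Theorem 3.1 (Toys can't play in any balanced theory).** *In a balanced theory, consider either of the following families of states of a set $S$ of systems.*

1. *The states of knowledge $\psi_r$ of one experiment, for all records $r$ that can occur.*
2. *The final marginal states $\psi_k$, where $k$ runs over the initial pointer values of a control register and the rest of the experiment is fixed.*

*Then any two members of the family are identical or have disjoint supports, and all distinct members occur equally often.*

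This extends the finite-dimensional case of [1, Theorem 3.1] from symplectic dynamics to all balanced dynamics.

**Small relaxations do not help.** If the conclusion fails, some experiment leaves at most $d^{(1-\varepsilon)n}$ possibilities for $n$ systems, with $\varepsilon>0$. Running copies of it in parallel gives the same bound for arbitrarily large $n$. Theorem 3.1 therefore still holds if we demand only $|\operatorname{supp}\psi_r|\ge d^{\,n-o(n)}$.

## 4 Forgetting: all ignorance is uniform

An agent forgets when part of her memory is lost or left unread. This is already covered by our definition of an experiment.

**Corollary 4.1.** *In a balanced theory, every state of knowledge is uniform on a coset of a subgroup, and all possible records of an experiment are equally likely.*

In particular, there are no biased coins. Nor can an agent be unsure which of two distinct, overlapping states of equal size was prepared, because the mixture would give extra weight to their intersection. These features of Spekkens' theory [1] thus follow from the counting principle.

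## 5 Comparing: which theories remain?

**Corollary 5.1 (Maximal theories).**

1. *For every finite $d$, adding any new gate to Spekkens' theory destroys balance.*
2. *For $d=2$, every balanced theory is contained in Spekkens' theory, up to relabelling.*
3. *For odd prime $d$, there are exactly two maximal balanced theories up to relabelling. They are Spekkens' theory and the orthogonal theory, whose gates are the affine isometries of $\sum_i(q_ip_i'+p_iq_i')$ on $\mathbb Z_d^{2n}$.*

The following examples show that neither ability of Section 1.1 can be dropped from Theorem 3.1.

**Without complementarity.** Let each system consist of a toy bit, a visible classical bit $c$ and a hidden classical bit $h$. The pointer is $(c,q)$, so $d=4$. Allow reordering of systems, reversible computations on the bits $c$, and toy gates controlled by those bits.

Copying is available. The bits $c$ are always determined by the initial pointers, so each experiment reduces to a toy experiment with the bits $h$ unknown. At least $2^n\cdot2^n$ possibilities remain, and the theory is balanced. Yet a controlled toy Hadamard gate violates part 2 of Theorem 3.1.

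**Without copying.** Let each system consist of two halves $(x,y)\in\mathbb Z_5^2$, with pointer $x-y$. Allow any rearrangement of halves among systems and any permutation of $\mathbb Z_5$ on each half. The gate $(x,y)\mapsto(x,-y)$ satisfies (H).

Every preparation or reading ties two halves together by a bijection. Following these ties, the halves of the $n$ unread systems end up paired by bijections. This leaves $5^n$ possibilities, so the theory is balanced.

Now start three systems with $x_i=y_i$, and let $\sigma$ be the transposition $(0\,1)$. Read $r=y_1-x_2$ and $r'=\sigma(y_2)-x_3$. The remaining halves satisfy

$$y_3=\sigma(x_1-r)-r'.$$

The records $(0,0)$ and $(1,-1)$ give the graphs of $(0\,1)$ and $(1\,2)$. These overlap without being equal, violating part 1.

## 6 Discussion

**The source of the restriction.** In a finite reversible world with copying and complementarity, agents who could choose between overlapping preparations could also break knowledge balance. No non-linear choice of dynamics avoids this. Together with [6], this shows that the epistemic restriction and linear, form-preserving dynamics are two descriptions of the same constraint.

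**Scope.** Finiteness is used throughout the proof. We make no claim about continuous systems, for which the result of [1] still rests on linearity. We also do not address multi-agent paradoxes, whose link to contextuality was established by Nurgalieva and Vilasini [12].

**Open questions.** Our argument gives no lower bound on the violation $\varepsilon$ that depends on $d$ alone. It would also be interesting to classify theories in which the knowable fraction lies strictly between one half and one.

## Appendix A: Post-selected operations

An **operation** is a relation from $\Omega^m$ to $\Omega^n$ built by composition and Cartesian product from gates, preparations of cells, and tests of cells. A test removes a system and retains only the possibilities in which it lay in the given cell. Here $\Omega^0$ is a single point.

A **state** is a non-empty operation with no inputs, that is, a subset of $\Omega^n$. We use two facts.

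- The generators are closed under taking the converse relation, so all operations are too. In particular, any state can be used as a test. If an operation is a permutation, its inverse is an operation.
- Preparations can be moved to the beginning and tests to the end. Hence every state is the support of a state of knowledge. In a balanced theory,

$$|R|\ge d^{\,n}\quad\text{for every state }R\subseteq\Omega^n.\tag{A.1}$$

A **section** is a subset of $\Omega^n$ with exactly one point in each product of cells. We regard it as a function of the pointer values. For example, each $X_j$ is both a section and a state.

## Appendix B: Formal results and proofs

Throughout B.1–B.3, the theory is balanced.

### B.1 Addition from copying

**Lemma B.1.** *Each cell carries an abelian group structure, with zero in $X_0$, such that addition of two points in the same cell is an operation. If $R$ is a state, so is $\beta R$, where $\beta$ is negation within each cell, applied to every system.*

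*Proof.* **A Latin square.** Apply $C^{-1}$ and test the second system with $Z_0$. This gives a partial map $m(x,y)$, defined exactly when $q(x)=q(y)$, which sends $Z_k\times Z_k$ to $Z_k$. Each point has $d$ preimages.

Let $w$ be the point of $Z_k\cap X_j$. Test either system of the state $m^{-1}(X_j)$ with $Z_k$. The result is the projection of $m^{-1}(w)$ to the other system, and by (A.1) it is all of $Z_k$. Thus $m$ is a Latin square on each cell.

Write $e$ for the point of $X_0$ in the cell under consideration. The maps $\ell(y)=m(e,y)$ and $\rho(x)=m(x,e)$ are operations, obtained by feeding in $X_0$. They are cell-preserving permutations. Define

$$x+y=\rho^{-1}m(x,\ell^{-1}\rho y).$$

This is an operation and a Latin square on each cell. Since $\ell e=\rho e$, its neutral element is $e$.

The sets $B_j=\{(x,y):x+y\in X_j\}$ are states, and $B_0$ is the graph of a cell-preserving permutation $\beta$. Testing the first halves of $n$ copies of $B_0$ with $R$ produces $\beta R$.

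**Associativity and commutativity.** The permutation

$$\tilde C=(\rho^{-1}\times\mathrm{id})\,C^{-1}\,(\mathrm{id}\times\ell^{-1}\rho)$$

maps $Z_k^2$ onto $Z_k\times Z_0$, with first output $x+y$. Using it twice gives operations $A$ and $A'$ that map each $Z_k^3$ bijectively onto $Z_k\times Z_0^2$. Their first outputs are $(x+y)+z$ and $(z+y)+x$, respectively.

Fix $j$ and consider the state $R=A'A^{-1}(X_j\times Z_0^2)$. It has $d^2$ points above each value of the first pointer. Testing that pointer and using (A.1) shows that each $u\in Z_0^2$ occurs exactly once among them. Hence

$$R=\{(x,u):u\in Z_0^2,\ x\in F_u\}$$

for some sections $F_u$.

Suppose that $x\in F_u$ and $x'\in F_{u'}$ are distinct points of one cell. Then $x+\beta x'\in X_i$ for some $i\ne0$. In $R\times\beta R$, test the two first systems with $B_i$. The result is a non-empty subset of $Z_0^4$.

It does not contain $(u,\beta u)$, because two points of $F_u$ in the same cell coincide, and then $x+\beta x\in X_0$. This contradicts (A.1). So $F_u$ is independent of $u$.

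It follows that the first output of $A'A^{-1}$, on $\Omega\times Z_0^2$, depends only on the first input. That is,

$$(z+y)+x=\theta\big((x+y)+z\big)$$

for some function $\theta$. Setting $y=z=e$ gives $\theta=\mathrm{id}$. Setting $y=e$ gives commutativity, and associativity follows. Finally, $\beta$ is negation. ∎

Sections now form a group under pointwise addition, and those that are states form a subgroup. Adding such a section to the systems, evaluated at their current pointer values, is an operation: prepare the section and apply $+$ system by system.

**Lemma B.2.** *There are abelian groups $Q,P$ of order $d$ and an identification $\Omega=Q\times P$, with $Z_k=\{k\}\times P$ and $X_j=Q\times\{j\}$, such that the partial maps*

$$m_Z:\big((q,p),(q,p')\big)\mapsto(q,p+p'),\qquad m_X:\big((q,p),(q',p)\big)\mapsto(q+q',p)$$

*are operations. There is also an operation $F$ that permutes $\Omega$ and exchanges $Z_0$ with $X_0$.*

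*Proof.* By (H), the states $Y_a=H(Z_a)$ are sections. Put $g_a=Y_a-Y_0$ and $f_b=-X_b$, so that $g_0=f_0=0$.

Let $F$ be $H$ followed by subtraction of $Y_0$. It sends the point of $Z_a\cap X_b$ to $g_a(b)$. In particular, it exchanges $Z_0$ and $X_0$. The state $(\mathrm{id}\times F)B_0$ is the section

$$D(a,b)=\big(f_b(a),\,g_a(b)\big).$$

Let $\mathcal F$ and $\mathcal G$ be the groups generated by the $f_b$ and the $g_a$. Choose $N$ such that every element of either group is a sum of exactly $N$ generators. This is possible because the groups are finite and zero is a generator. For $\mathbf a\in[d]^N$, put

$$g_{\mathbf a}=\sum_i g_{a_i},\qquad \mathrm{ev}_{\mathbf a}(f)=\big(f(a_1),\dots,f(a_N)\big).$$

**Learning $g_{\mathbf a}$.** Fix $g\in\mathcal G$, and start $N$ systems in $X_0^N$. For each $g'\in\mathcal G\setminus\{g\}$, choose $b'$ and $j\ne0$ with $g(b')-g'(b')\in X_j$, and do the following.

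1. Prepare an auxiliary system in $X_0$.
2. Add $D$ to each of the $N$ pairs formed by one main system and the auxiliary system.
3. Subtract $g'$ from the auxiliary system and test it with $X_j$.

Suppose that the main pointers are $\mathbf a$ and the auxiliary pointer is $b$. The tested point is $g_{\mathbf a}(b)-g'(b)$, and the main systems are shifted by $\mathrm{ev}_{\mathbf a}(f_b)$. Strings with $g_{\mathbf a}=g'$ always fail. Strings with $g_{\mathbf a}=g$ pass when $b=b'$.

After all the rounds we therefore have a non-empty state contained in the union of the sets $\mathrm{ev}_{\mathbf a}(\mathcal F)$ with $g_{\mathbf a}=g$. Apply (A.1) and sum over $g$:

$$|\mathcal G|\,d^N\ \le\ \sum_{\mathbf a}|\mathrm{ev}_{\mathbf a}(\mathcal F)|\ \le\ |\mathcal F|\,d^N.$$

Exchanging the two systems of $D$ gives the same inequalities with $\mathcal F$ and $\mathcal G$ swapped. All of them are thus equalities, and every $\mathrm{ev}_{\mathbf a}$ is injective on both groups.

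**The groups.** Taking $\mathbf a$ constant embeds both groups in a single cell, so they have at most $d$ elements. Each already has $d$ distinct generators. Hence $\mathcal F=\{X_b\}_b$ and $\mathcal G=\{g_a\}_a$.

Define $P$ and $Q$ by $X_b+X_{b'}=X_{b+b'}$ and $g_a+g_{a'}=g_{a+a'}$. Label the point of $Z_a\cap X_b$ by $(a,b)$. Then $m_Z$ is the operation $+$, and $m_X=F^{-1}m_Z(F\times F)$. ∎

From now on, addition refers to the group $Q\times P$, and $\beta(q,p)=(q,-p)$.

Feeding $X_j$ into $m_Z$ and $Z_k$ into $m_X$ shows that all translations are operations. Following the standard construction [13], split a control system with the converse of $m_Z$ and merge one output into a target with $m_X$. This gives the operation

$$\mathrm{CNOT}:\big((q,p),(q',p')\big)\mapsto\big((q,p-p'),(q+q',p')\big).$$

### B.2 All gates are affine

**A probe.** To examine $n$ target systems, take two registers $c,c'$ of $n$ systems each. Describe their joint ontic state by a *setting* $t$ and a *reading* $s$, both in $\Omega^n$:

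$$t=(t_q,t_p)=(q_c,-p_{c'}),\qquad s=(s_q,s_p)=(q_{c'},-p_c).$$

Each set $\{s=\text{const}\}$ is a product of sets $X_j$ and $Z_k$, so it is a state and a test.

To *couple* the probe to a target $x$, apply CNOT from $c$ to the target and then from the target to $c'$, system by system. The result is

$$x\mapsto x+t,\qquad s\mapsto s+x+(t_q,0),\qquad t\mapsto t.\tag{B.1}$$

**Lemma B.3.** *If an operation $V$ permutes $\Omega^n$, then $L=V(Z_0^n)$ is a coset of a subgroup.*

*Proof.* We have $|L|=d^n$. The images under $V$ of the products of cells partition $\Omega^n$ into tests, one of which is $L$. Let $\Gamma$ be the subgroup generated by $L-L$, and let $\Theta=\{t:L+t=L\}$.

**First experiment.** Start the probe in $\{s=0\}$. For each $\tau\notin\Theta$, choose a block $L'\ne L$ of the partition that meets $L-\tau$. Couple the probe to a fresh copy of $L$, translate that copy by $-\tau$, and test it with $L'$.

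The setting $t=\tau$ always fails this test, while $t=0$ can pass. The final state of the probe is therefore non-empty, and its settings lie in $\Theta$. For each setting, (B.1) confines the reading to one coset of $\Gamma$. By (A.1),

$$|\Theta|\,|\Gamma|\ge d^{2n}.\tag{B.2}$$

**Second experiment.** Let $K$ be a multiple of $d$, so that $Ky=0$ for all $y\in\Omega^n$. Take it large enough that the sums of $K$ elements of $L$ are exactly the elements of $\Gamma$.

Start the probe in $\{s=0\}$, couple it to $K$ copies of $L$, and test it with $\{s=\gamma\}$, where $\gamma\in\Gamma$. The copies are left in the state

$$\bigcup_{t\in\Omega^n}\big(E_\gamma+(t,\dots,t)\big),\qquad E_\gamma=\Big\{x\in L^K:\sum_i x_i=\gamma\Big\}.$$

The set $E_\gamma$ is invariant under these translations when $t\in\Theta$. By (A.1) and (B.2),

$$|L|^K=d^{nK}\le|E_\gamma|\,\frac{d^{2n}}{|\Theta|}\le|E_\gamma|\,|\Gamma|.$$

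The sets $E_\gamma$ partition $L^K$, so equality holds for every $\gamma$.

Fix $x_0\in L$, and let $\mu$ be the uniform distribution on $L-x_0\subseteq\Gamma$. We have shown that the $K$-fold convolution of $\mu$ is uniform on $\Gamma$. Hence $\hat\mu(\chi)^K=0$, and so $\hat\mu(\chi)=0$, for every non-trivial character $\chi$ of $\Gamma$. Thus $\mu$ itself is uniform on $\Gamma$, and $L=x_0+\Gamma$. ∎

**Corollary B.4.** *Every operation $U$ that permutes $\Omega^n$ is affine, and every state is a coset.*

*Proof.* Since $B_0=\mathrm{CNOT}(X_0\times Z_0)$, the state

$$(\mathrm{id}\times U)B_0^n=\{(\beta x,Ux):x\in\Omega^n\}$$

has the form required by Lemma B.3. As $\beta$ is an automorphism, the graph of $U$ is a coset, so $U$ is affine. Products and non-empty relational composites of cosets are cosets, which gives the second claim. ∎

### B.3 The invariant form

**Lemma B.5.** *Every state on $n$ systems has exactly $d^n$ points.*

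*Proof.* First let $L$ be a state that is a subgroup of size $d^{m+n}$, on registers $A$ and $S$ with $m$ and $n$ systems. In $L\times\beta L$, test corresponding systems of the two $A$ registers with $B_0$. This leaves

$$\{(y,\beta y'):(x,y),(x,y')\in L\text{ for some }x\}.$$

The size of this state is $|\pi_SL|\,|L|/|\pi_AL|$, where $\pi$ denotes projection. By (A.1), and then by exchanging the registers,

$$|\pi_AL|/d^m=|\pi_SL|/d^n.\tag{B.3}$$

Up to translation, any state has the form

$$L'=\{y:(x,y)\in L\text{ for some }x\in Z_0^m\}$$

with $L$ as above. Let $N\le Q^m$ be the set of pointer values of $A$ occurring in $L$. Add a register $A'$ in $Z_0^m$ and apply CNOT from $A$ to $A'$.

The new state is a subgroup of size $d^{2m+n}$. Its projection to $A$ has size $|N|d^m$, and its projection to $A'S$ has size $|N|d^m|L'|$. Applying (B.3) to this division gives $|L'|=d^n$. ∎

Call a state *split* if it equals $N\times N'$ for subgroups $N\le Q^n$ and $N'\le P^n$.

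We use Lovász's theorem [14]: two finite relational structures with the same finite signature are isomorphic if every finite structure of that signature has equally many homomorphisms into both.

**Lemma B.6.** *There is a non-degenerate biadditive pairing $\langle\cdot,\cdot\rangle:Q\times P\to\mathbb R/\mathbb Z$ such that $\sum_i\langle q_i,p_i\rangle=0$ whenever $q\in N$, $p\in N'$ and $N\times N'$ is a split state.*

*Proof.* Let $\hat P=\operatorname{Hom}(P,\mathbb R/\mathbb Z)$. For a split state, let $N^*\le\hat P^n$ be the annihilator of $N'$. Lemma B.5 gives

$$|N^*|=d^n/|N'|=|N|.$$

Take a finite list of split states $N_i\times N_i'$. Include $Z_0$ and the state

$$\{q_1+q_2+q_3=0,\ p_1=p_2=p_3\},$$

which is obtained from $Z_0$ by applying the converse of $m_X$ twice. Form the relational structures $\mathbf Q=(Q;N_i)$ and $\mathbf P=(\hat P;N_i^*)$.

Let $\mathbf A$ be any structure of this signature on $\{1,\dots,n\}$. Start with $X_0^n$. For each tuple $(v_1,\dots,v_r)$ in the $i$-th relation of $\mathbf A$, prepare $N_i\times N_i'$ and merge its $l$-th system into system $v_l$ using $m_Z$, for every $l$.

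The result is a split state $N\times N'$. Its pointers must satisfy every constraint, so $N=\operatorname{Hom}(\mathbf A,\mathbf Q)$. The group $N'$ is the sum of the images of all the merged groups $N_i'$.

A tuple $\chi\in\hat P^n$ annihilates this sum exactly when $(\chi_{v_1},\dots,\chi_{v_r})\in N_i^*$ for every constraint. Thus $N^*=\operatorname{Hom}(\mathbf A,\mathbf P)$, and the two numbers of homomorphisms agree.

Lovász's theorem gives an isomorphism $\varphi:\mathbf Q\to\mathbf P$. The two states that we included ensure that $\varphi$ preserves zero and triples with sum zero, so it is a group isomorphism.

There are only finitely many bijections $Q\to\hat P$. One of them must work for all split states, since otherwise finitely many states would exclude them all. Put $\langle q,p\rangle=\varphi(q)(p)$. ∎

### B.4 Proof of Theorem 2.1

**Balance implies the structure.** By Corollary B.4, $F$ is affine. It exchanges $Z_0$ and $X_0$, so it fixes zero and has the form

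$$F(q,p)=(up,vq)$$

for isomorphisms $u:P\to Q$ and $v:Q\to P$. Define

$$\omega\big((q,p),(q',p')\big)=\langle q,p'\rangle+\langle up,vq'\rangle.\tag{B.4}$$

This form is non-degenerate. We claim that $\omega_n$ vanishes on every state $L\le\Omega^n$ that is a subgroup.

Start the probe in $\{s=0\}$. Couple it to $d$ copies of $L$, testing each copy with $L$ afterwards. By (B.1), the tests pass exactly when $t\in L$. The offsets $(t_q,0)$ sum to zero, so the probe ends in the state $\{t\in L,\ s\in L\}$.

Apply $F$ to every system of $c'$. The pointers of the probe are now $(t_q,-ut_p)$, and its $P$-coordinates are $(-s_p,vs_q)$. The former depend only on $t$ and the latter only on $s$, so this state is split. Lemma B.6 gives $\omega_n(t,s)=0$, proving the claim.

In particular, $\omega$ vanishes on $Z_0$. If $T$ is the linear part of a gate, then $\{(\beta x,Tx)\}$ is a state, because translations are operations. Applying the claim to it, and to the same state with $T=\mathrm{id}$, gives

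$$\omega_n(Tx,Ty)=-\omega_n(\beta x,\beta y)=\omega_n(x,y).$$

**The structure implies balance.** This is the usual argument for composing Lagrangian relations (see, for example, [15]), which does not need symmetry of the form.

For a subgroup $Y$, write $Y^\perp=\{z:\omega(Y,z)=0\}$, using the form on the appropriate number of systems. By non-degeneracy, this is the annihilator of $Y$ in the dual group. Hence $|Y||Y^\perp|$ is the size of the ambient group, and $(Y\cap Y')^\perp=Y^\perp+Y'^\perp$.

Reading extra pointers can only shrink the support, so assume that every system outside $S$ is among the $m$ that are read. Before the reading, the possible states form a coset of $L=T(Z_0^{m+n})$. Counting gives $Z_0^\perp=Z_0$ and $L^\perp=L$.

After the reading, the possible states of $S$ form a coset of

$$L'=\{y:(x,y)\in L\text{ for some }x\in Z_0^m\}.$$

If $z\in L'^\perp$, then

$$(0,z)\in\big(L\cap(Z_0^m\times\Omega^n)\big)^\perp=L+(Z_0^m\times\{0\}),$$

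so $z\in L'$. Therefore $|L'|^2\ge|L'||L'^\perp|=d^{2n}$. ∎

### B.5 Proofs of the consequences

*Proof of Theorem 3.1 and Corollary 4.1.* By Theorem 2.1, the final ontic state is uniform on a coset. The map to the pair (record, ontic state of $S$) is a homomorphism into $(\Omega/Z_0)^m\times\Omega^n$. That pair is therefore uniform on a coset of some subgroup $\Lambda$.

All possible records are thus equally likely, and each $\psi_r$ is uniform on a coset of the same subgroup $\Lambda_S=\{y:(0,y)\in\Lambda\}$. Such cosets are identical or disjoint. The map from possible records to $\Omega^n/\Lambda_S$ is affine, so its non-empty fibres have equal size. This proves the corollary and part 1.

For part 2, each $\psi_k$ is uniform on a coset of $\pi_ST(Z_0^N)$, where $N$ is the total number of systems. This coset depends affinely on $k$, and the same conclusion follows. ∎

*Proof of Corollary 5.1.* Suppose that a balanced theory contains Spekkens' gates. Run the proof above with $C=\mathrm{CNOT}$ and $H(q,p)=(p,-q)$. It returns the standard groups $Q=P=\mathbb Z_d$, with $F=H$.

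Every non-degenerate pairing is then $\kappa qp/d$ for a unit $\kappa$. Equation (B.4) becomes $\kappa(qp'-pq')/d$, so all gates are affine symplectic. This proves part 1.

Now let $d$ be prime. In any balanced theory, $Q\cong P\cong\mathbb Z_d$, and (B.4) reads

$$\omega=(\kappa\,qp'+\kappa'\,pq')/d,\qquad\kappa,\kappa'\ne0.$$

The linear parts of gates preserve both this form and its transpose. If $\kappa\ne\kappa'$, taking the difference shows that they are symplectic. If $\kappa=\kappa'$, they belong to the orthogonal theory. For $d=2$ the two forms coincide, which proves part 2.

Both theories contain CNOT and satisfy (H), using $(q,p)\mapsto(p,-q)$ and $(q,p)\mapsto(p,q)$ respectively. Both are balanced by Theorem 2.1. It remains to show that, for odd $d$, neither fits inside the other after relabelling.

The symplectic group $G_1$ has order $d^3(d^2-1)$, which exceeds the order $2d^2(d-1)$ of the orthogonal one. Conversely, the orthogonal gate $(q,p)\mapsto(p,q)$ is an involution with $d$ fixed points. An affine symplectic involution of $\mathbb Z_d^2$ has linear part $-1$, and so has only one fixed point. ∎
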